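\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\def\gev{\,{\rm GeV}}
\def\mev{\,{\rm MeV}}
\def\cm{\,{\rm cm}}
\def\erfc{{\rm erfc}}
\def\sv{\langle\sigma v\rangle}
\def\stau{\tilde\tau_R}

\begin{document}

\begin{center}
{\large\bf Constraints on Light Neutralino Dark Matter\\
from LEP, LZ and Cosmology without Universality}\\[3mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\bf Abstract}
\end{center}

\noindent
We derive lower limits on the mass of a stable thermal neutralino $\chi$ that
use no unification of gaugino or scalar masses. A recent numerical study has
closed the $Z$ and Higgs annihilation funnels for real parameters and heavy
sleptons. We show analytically that they cannot be reopened by a cancellation
between light and heavy Higgs exchange, because an exact relation among the
neutralino couplings converts any such cancellation into spin-dependent
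scattering. Nor are they reopened by a right-handed stau as light as 100 GeV
for $\tan\beta\le50$, or 93 GeV for $\tan\beta\le25$. At tree level, with the
other sfermions decoupled, we find $m_\chi>65$ GeV for real parameters and
$m_\chi>53$ GeV for arbitrary CP-violating phases, whatever fraction of the
dark matter the neutralino provides. The limit previously obtained with such a
light stau was 24 GeV.

\section{Introduction}

When $R$ parity is conserved, the lightest neutralino $\chi$ of the minimal
supersymmetric Standard Model (MSSM) is a natural candidate for the dark
matter~\cite{ehnos}. It is neutral and may decouple from the $Z$, so any lower
limit on its mass has to combine several kinds of information. Ellis, Falk,
Olive and Schmitt~\cite{efos} obtained $m_\chi\gtrsim17$ GeV from LEP searches
by assuming universal gaugino and slepton masses. They reached
$m_\chi\gtrsim40$ GeV by extending universality to all the scalars and
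constraining the relic density. The final LEP data gave about 46 GeV with
unified gaugino masses~\cite{delphi}, and LHC gluino searches~\cite{gluino} now
place a bino with unified masses at several hundred GeV. Without unification,
colliders allow even a massless neutralino~\cite{dreiner}, and the limit must
come from cosmology.

A light bino avoids overclosure if it annihilates through a light slepton, or
through the $Z$ or $h$ pole. With light staus, limits of about
15 GeV~\cite{belanger} and 24 GeV~\cite{calibbi} were found after the first LHC
run. With heavy sleptons the limit was 34 GeV~\cite{barman17}. The first LZ
results narrowed the two resonant funnels, but solutions survived both without
and with a light right-handed stau~\cite{barman24}. Surviving $Z$-funnel
solutions have also been reported this year~\cite{wang,pati}.

The strongest result to date is due to Bao, Bisal and Cao~\cite{bao}. They used
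the 4.2 tonne-year LZ exposure~\cite{lz} and one-loop vertices to exclude both
funnels, for dominant and subdominant relics alike. Their conclusion comes from
a scan over real parameters, with sleptons fixed at 3 TeV,
$0.3\le\mu/{\rm TeV}\le1$ and $0.8\le m_A/{\rm TeV}\le2$. In stating the
general form of their argument they make two provisos: that no cancellation
suppresses the scattering amplitude, and that no further annihilation channel
(or entropy injection) intervenes. The MSSM offers an example of each, namely
interference between $h$ and $H$ exchange~\cite{huang} and exchange of a light
stau. It also allows CP-violating phases.

This paper treats these three possibilities together, using inequalities in
place of a scan. In the framework specified in Section~2 we find
\begin{equation}
m_\chi>65\gev\quad\hbox{(real parameters)},\qquad
m_\chi>53\gev\quad\hbox{(arbitrary phases)}.
\label{result}
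\end{equation}
Both limits hold for any neutralino share of the dark matter, and with a
right-handed stau close to its LEP limit. Neither uses LHC searches for staus.
For heavy sleptons and real parameters, the first limit agrees
with~\cite{bao}. What is new is its validity with a light stau and for every
$h$--$H$ cancellation, together with the second limit. The idea that resonant
annihilation sets a floor under the scattering rate is not ours: see, for
example, \cite{li,bao}.

\section{Review of Assumptions and Experimental Constraints}

We write $m\equiv m_\chi$ and $M\equiv m_{\stau}$. The bino mass $M_1$ is free,
and $M_1$, $M_2$ and $\mu$ may be complex. We assume
\begin{equation}
|\mu|\ge100\gev,\quad |M_2|\ge300\gev,\quad \tan\beta\ge2,\quad
m_H\simeq m_A\ge500\gev ,
\label{frame}
\end{equation}
and that the charginos and heavier neutralinos lie above 100 GeV. The Higgs
sector is taken in the decoupling limit, with $m_h=125.2$ GeV. All sfermions
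are decoupled except possibly $\stau$, for which we require $\tan\beta\le\bar t$
and one of
\begin{equation}
{\rm (a)}\ M\ge100\gev,\ \bar t=50;\quad
{\rm (b)}\ M\ge93\gev,\ \bar t=25;\quad
{\rm (c)}\ M\ge120\gev,\ \bar t=60 .
\label{cases}
\end{equation}
For comparison, the LEP stau limit is 87--93 GeV, depending on
$m$~\cite{pdg}.

We work at tree level, in the standard radiation-dominated cosmology with
kinetic equilibrium. Annihilation proceeds through $Z$, $h$ and $\stau$
exchange, with massless final-state fermions and the narrow-width approximation
for $h$. The omitted processes are estimated in Section~6. We examine
$2\gev\le m\le65\gev$. Lighter neutralinos are known to overclose the Universe,
unless they are nearly massless and hence not cold dark
matter~\cite{hooper,dreiner}.

Cosmology requires~\cite{planck}
\begin{equation}
\xi\equiv\Omega_\chi h^2/0.120\le1 ,
\end{equation}
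and we scale the local neutralino density by $\xi$. We represent the 90\%
confidence limits of LZ~\cite{lz} on spin-dependent (SD) neutron scattering and
spin-independent (SI) scattering by the following rounded envelopes:
\begin{align}
\xi\sigma_n^{\rm SD}&\le1\times10^{-41}\cm^2 &&(12\le m/{\rm GeV}\le30),\nonumber\\
\xi\sigma_n^{\rm SD}&\le5\times10^{-43}\cm^2 &&(30\le m/{\rm GeV}\le65),\label{lz}\\
\xi\sigma^{\rm SI}&\le3\times10^{-48}\cm^2 &&(53\le m/{\rm GeV}\le65).\nonumber
\end{align}
The LEP limit of 2 MeV on new invisible $Z$ decays~\cite{lepew} is relaxed here
to $\Gamma(Z\to\chi\chi)\le3\mev$. The ATLAS limit
$B(h\to{\rm inv})\le0.107$~\cite{hinv}, with a Standard-Model-like visible
width of 4.1 MeV, is used in the form
\begin{equation}
\Gamma_{\rm eff}\equiv
\frac{\Gamma(h\to\chi\chi)\,\Gamma(h\to{\rm visible})}{\Gamma_h}\le0.5\mev .
\label{geff}
\end{equation}
Our other inputs are $v=246.2$ GeV, $2g'^2=0.2555$, $m_Z=91.19$ GeV,
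$\Gamma_Z=2.496$ GeV and $\Gamma_\nu\equiv\Gamma(Z\to\nu_e\bar\nu_e)=0.166$ GeV.

\section{Constraints on the Neutralino Couplings}

Let $n$ be the unit vector describing $\chi$ in the basis
$(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u)$. It satisfies
${\cal M}n=m\,n^*$, where ${\cal M}$ is the usual mass matrix~\cite{gh}. With
$G\equiv m_Z(s_Wn_1-c_Wn_2)$, the last three rows of this equation are
\begin{gather}
M_2n_2-m\,n_2^*=m_W(n_4\sin\beta-n_3\cos\beta),\label{wino}\\
\mu n_4+m\,n_3^*=-G\cos\beta,\qquad \mu n_3+m\,n_4^*=G\sin\beta .\label{rows}
\end{gather}
The $Z$ coupling is proportional to $\Delta\equiv|n_3|^2-|n_4|^2$. Subtracting
the squared moduli of the two equations~(\ref{rows}) gives
\begin{equation}
\Delta=\frac{C\,|G|^2}{|\mu|^2-m^2},\qquad C\equiv|\cos2\beta|\ge0.6 .
\label{delta}
\end{equation}
Solving them instead gives
\begin{equation}
n_3=\frac{\mu^*G\sin\beta+mG^*\cos\beta}{|\mu|^2-m^2},\qquad
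n_4=-\frac{\mu^*G\cos\beta+mG^*\sin\beta}{|\mu|^2-m^2}.
\label{n34}
\end{equation}
Therefore, for any phases and with $\rho\equiv m/|\mu|\le0.65$,
\begin{equation}
|n_3|^2\le\frac{\Delta}{C}\,\frac{(\sin\beta+\rho\cos\beta)^2}{1-\rho^2},\qquad
|n_3|^2+|n_4|^2\le\frac{\Delta}{C}\,\frac{1+\rho}{1-\rho}.
\label{nbound}
\end{equation}

Experiment bounds $\Delta$ directly. Let $\mu_N$ be the neutralino--nucleon
reduced mass, and take the lattice value $|\Delta u-\Delta d-\Delta s|=1.16$
for the neutron~\cite{flag,bao}. Then
\begin{equation}
\sigma^{\rm SD}_n=\frac{3G_F^2\mu_N^2}{2\pi}(1.16\,\Delta)^2
=3.4\times10^{-38}\cm^2\left(\frac{\mu_N}{{\rm GeV}}\right)^2\Delta^2 .
\end{equation}
Below 12 GeV we use
$\Gamma(Z\to\chi\chi)=\Gamma_\nu\Delta^2(1-4m^2/m_Z^2)^{3/2}$ instead. Thus
\begin{equation}
\xi\Delta^2\le\delta^2\equiv
\begin{cases}
0.021 & m\le12\gev,\\
4.0\times10^{-4} & 12\gev\le m\le30\gev,\\
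1.8\times10^{-5} & 30\gev\le m\le65\gev .
\end{cases}
\label{dl}
\end{equation}
Since $\xi\le1$, it follows also that $\xi\Delta\le\delta$.

We turn next to the stau. Its couplings to $\chi\tau_R$ and $\chi\tau_L$ have
moduli $\lambda_R=\sqrt2g'|n_1|$ and $\lambda_L=h_\tau|n_3|$, where
$h_\tau^2=1.01\times10^{-4}/\cos^2\beta$. The coupling $\lambda_L$ permits
$s$-wave annihilation, which is the mechanism behind the light solutions
of~\cite{calibbi}. It is controlled by SD scattering, since~(\ref{nbound})
gives
\begin{equation}
\lambda_L^2\le1.01\times10^{-4}\,f\,\Delta,\qquad
f\equiv\frac{(\tan\beta+\rho)^2}{C(1-\rho^2)} .
\end{equation}
The function $f$ increases with $\rho$, and with $\tan\beta\ge2$. For the
values of $\bar t$ in~(\ref{cases}), $f\le1.14\,\bar t^{\,2}$ if $\rho\le0.3$,
and $f\le1.83\,\bar t^{\,2}$ in general.

For $m\le30$ GeV the condition $\rho\le0.3$ is automatic. For larger $m$ there
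are two possibilities. If $\Delta>2\delta$, then $\xi\Delta<\delta/2$, which
more than offsets the larger $f$. If $\Delta\le2\delta$, then (\ref{nbound})
gives $|n_3|^2+|n_4|^2\le0.067$, and (\ref{wino}) gives $|n_2|\le0.089$. Hence
$|n_1|\ge0.96$ and $|G|\ge34$ GeV, so that (\ref{delta}) forces $|\mu|>280$ GeV
and $\rho<0.3$. In every case, therefore,
\begin{equation}
\lambda_R^2\le0.2555,\qquad
\xi\lambda_L^2\le1.16\times10^{-4}\,\bar t^{\,2}\,\delta,\qquad
\xi\lambda_L^4\le0.22\,(\bar t/50)^4\,\delta^2 .
\label{lam}
\end{equation}

Finally we consider the Higgs bosons. In two-component notation the CP-even
fields couple as $-\frac12(Y_dh_d+Y_uh_u)\chi\chi+{\rm h.c.}$, with
$Y_d=-2Gn_3/v$ and $Y_u=2Gn_4/v$. The mass eigenstates have couplings
$y_h=Y_d\cos\beta+Y_u\sin\beta$ and $y_H=Y_d\sin\beta-Y_u\cos\beta$. Multiply
the two equations~(\ref{rows}) by $n_3$ and $n_4$ respectively, and subtract.
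The parameter $\mu$ drops out, leaving
$Y_d\cos\beta-Y_u\sin\beta=2m\Delta/v$, or
\begin{equation}
y_H\sin2\beta-C\,y_h=z,\qquad z\equiv2m\Delta/v .
\label{ward}
\end{equation}
This is the scalar counterpart of the familiar relation between the Goldstone
and $Z$ couplings. It holds for all $M_1$, $M_2$ and $\mu$.

For real parameters $y_h$ and $y_H$ are real. Let $F_u$ and $F_d$ be the
fractions of the nucleon mass to which up-type and down-type quarks couple,
heavy flavours included. The lattice inputs of~\cite{flag,bao} give
$F\equiv F_u+F_d\ge0.29$, with $F_d/F$ between 0.4 and 0.6. With
$r\equiv m_h^2/m_H^2$,
\begin{equation}
\sigma^{\rm SI}=\frac{\mu_N^2m_N^2F^2}{\pi v^2m_h^4}\,y_{\rm eff}^2,\qquad
y_{\rm eff}=y_h+r\,\frac{F_d\tan\beta-F_u\cot\beta}{F}\,y_H .
\end{equation}
The blind spots of~\cite{cheung,huang} are the zeros of $y_{\rm eff}$.
Eliminating $y_H$ with~(\ref{ward}), we obtain
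\begin{equation}
y_h=\frac{y_{\rm eff}-k\,z}{1+k\,C},\qquad
k\equiv r\,\frac{F_d\tan\beta-F_u\cot\beta}{F\sin2\beta}\ge0 .
\end{equation}
The coefficient $k$ can be large. However, $1-C=2\cos^2\beta$, and so
$(1+k)/(1+kC)\le1+k(1-C)\le1+rF_d/F$. Hence
\begin{equation}
|y_h|\le\Big(1+\frac{F_d}{F}\,\frac{m_h^2}{m_H^2}\Big)\,
\max\big(|y_{\rm eff}|,\ z\big).
\label{noblind}
\end{equation}
A coupling $y_h$ that is hidden from SI scattering must therefore show up in SD
scattering, whatever the value of $\tan\beta$.\footnote{SD scattering has long
been recognized as a probe of blind spots~\cite{cheung,han}. We have not found
the parameter-independent inequality~(\ref{noblind}) in the literature.}

For $53\gev\le m\le m_h/2$, the SI limit in~(\ref{lz}) gives
$\xi y_{\rm eff}^2\le5.72\times10^{-6}$, while (\ref{dl}) gives
$\xi z^2\le4.7\times10^{-6}$. The prefactor in~(\ref{noblind}) is at most
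1.038, so for real parameters
\begin{equation}
\xi y_h^2\le6.2\times10^{-6}.
\label{yh}
\end{equation}

\section{Incorporation of the Cosmological Constraint}

We need a lower bound on the relic density that involves no freeze-out
approximation. With $x=m/T$, the ratio $Y$ of the neutralino number density to
the entropy density obeys~\cite{gg}
\begin{equation}
\frac{dY}{dx}=-\sqrt{\frac{\pi}{45}}\,\frac{g_*^{1/2}M_Pm}{x^2}\,
\sv\,(Y^2-Y_{\rm eq}^2),\qquad
Y_{\rm eq}=\frac{45\,x^2K_2(x)}{2\pi^4h_{\rm eff}} .
\label{boltz}
\end{equation}
We take $\chi$ to be in equilibrium at $x=10$. At the relevant temperatures
$h_{\rm eff}\le86.25$ and $g_*^{1/2}\le9.3$~\cite{eos}. Let
$\hat Y\le Y_{\rm eq}$ be the equilibrium value for $h_{\rm eff}=86.25$. It
decreases with $x$, whereas $dY/dx\ge0$ whenever $Y\le\hat Y$. Hence
$Y\ge\hat Y$ at all later times.

Dropping $Y_{\rm eq}^2$ in~(\ref{boltz}) gives an upper bound on $d(1/Y)/dx$.
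We integrate this from any $x_1\ge10$, and use
$Y(\infty)=4.373\times10^{-10}\,\xi\gev/m$. The result is
$1/\xi\le\epsilon+R$, where
\begin{equation}
\epsilon\equiv\frac{4.373\times10^{-10}\gev}{m\,\hat Y(x_1)},\qquad
R\equiv\frac1{\sigma_*}\int_{x_1}^\infty\frac{dx}{x^2}\,\sv,\qquad
\sigma_*=7.62\times10^{-11}\gev^{-2}.
\label{defR}
\end{equation}
Every neutralino with $\xi\le1$ must thus satisfy
\begin{equation}
\epsilon+\xi R\ \ge\ 1 .
\label{master}
\end{equation}
We choose $x_1=22$ for $m\ge12$ GeV, giving $\epsilon\le4.175\gev/m$. For
smaller masses we choose $x_1=19$, giving $\epsilon\le0.256\gev/m$. The terms
in $\xi R$ contain the same products of $\xi$ and squared couplings that were
bounded in Section~3, which is why subdominant relics need no separate
treatment.

The thermal average is~\cite{gg}
\begin{equation}
\sv=\frac{1}{8m^4TK_2^2(x)}\int ds\;\sigma\,(s-4m^2)\sqrt s\;K_1(\sqrt s/T).
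\end{equation}
We use the inequalities $K_1(u)\le\sqrt{\pi/2u}\,e^{-u}(1+3/8u)$ and
$K_2(x)\ge\sqrt{\pi/2x}\,e^{-x}(1+15/8x)$. Since $u=\sqrt s/T\ge2x$, the two
correction factors may be dropped together without spoiling the upper bound.
The temperature integral is then elementary, as in the treatment of resonances
in~\cite{gg}:
\begin{equation}
R\le\frac{1}{4\sqrt2\,m^4\sigma_*}\int ds\;\sigma\,(s-4m^2)\,
\frac{s^{1/4}}{\sqrt E}\;\erfc\sqrt\zeta,\qquad
E\equiv\sqrt s-2m,\quad\zeta\equiv\frac{x_1E}{m}.
\label{kernel}
\end{equation}

Consider first $Z$ exchange. With $\beta_\chi^2=1-4m^2/s$, the cross section is
\begin{equation}
\sigma_Z=\frac{24\pi\,s\,\beta_\chi\,\Gamma_\nu\Gamma_Z\,\Delta^2}
{m_Z^2\,[(s-m_Z^2)^2+m_Z^2\Gamma_Z^2]} .
\end{equation}
Inserting this in~(\ref{kernel}) gives
\begin{equation}
R_Z\le\frac{96\pi^2\Gamma_\nu}{x_1m_Z^3\sigma_*}\,\Delta^2\,\bar\phi
\le\frac{2.725\times10^6}{x_1}\,\Delta^2\,\bar\phi ,
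\label{RZ}
\end{equation}
where
\begin{equation}
\bar\phi\equiv\int\frac{ds}{\pi}\,
\frac{m_Z\Gamma_Z\;\phi(\zeta)}{(s-m_Z^2)^2+m_Z^2\Gamma_Z^2},\qquad
\phi(\zeta)\equiv\zeta\Big(1+\frac{\zeta}{2x_1}\Big)^{3/2}
\Big(1+\frac{\zeta}{4x_1}\Big)^{3/2}\erfc\sqrt\zeta .
\end{equation}
For $x_1=22$, the function $\phi$ has a single maximum near $\zeta=0.74$, below
$\phi_0=0.172$. Its area is ${\cal A}\equiv\int\phi\,ds=4m^2I/x_1$, with
$I=\int\phi\,(1+\zeta/2x_1)\,d\zeta$. To bound $I$ we use $1+a\le e^a$ and the
moments
$\int\zeta^j\erfc\sqrt\zeta\,d\zeta=\Gamma(j+\frac32)/[(j+1)\sqrt\pi]$. These
give $I\le0.43$ for $x_1=22$ and $I\le0.44$ for $x_1=19$.

The quantity $\bar\phi$ is an average of $\phi$ over a normalized Lorentzian,
and three simple bounds cover all masses. First, a function of given height and
area has its largest average when it is a rectangle centred on the pole, so
\begin{equation}
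\bar\phi\le\frac{2\phi_0}{\pi}\arctan\frac{\cal A}{2\phi_0m_Z\Gamma_Z}
\le0.124\qquad(m\le46\gev).
\end{equation}
Secondly, when $2m>m_Z$ only the upper wing of the Lorentzian contributes, so
\begin{equation}
\bar\phi\le\min\left(\frac{\phi_0}{2},\
\frac{{\cal A}\,m_Z\Gamma_Z}{\pi(4m^2-m_Z^2)^2}\right).
\end{equation}
Thirdly, well below the pole we may split the integral at any $s_1<m_Z^2$ that
lies beyond the maximum of $\phi$:
\begin{equation}
\bar\phi\le\frac{{\cal A}\,m_Z\Gamma_Z}{\pi(m_Z^2-s_1)^2}+\phi\big|_{s=s_1}.
\end{equation}
We take $\sqrt{s_1}=3m$, $2.5m$ and $2.2m$ for $m\le12$, 30 and 40 GeV
respectively. The resulting values of $\bar\phi$ are listed in Table~1.

For the narrow Higgs resonance,
$\sigma_h=8\pi^2m_h\Gamma_{\rm eff}\,\delta(s-m_h^2)/(s\beta_\chi^2)$. Then
(\ref{kernel}) becomes
\begin{equation}
R_h\le\frac{\sqrt2\,\pi^2m_h^{3/2}\,\Gamma_{\rm eff}}{m^4\sigma_*\sqrt{m_h-2m}}\;
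\erfc\sqrt{\zeta_h},\qquad\zeta_h\equiv\frac{x_1(m_h-2m)}{m}.
\label{Rh}
\end{equation}
This holds for any phases. With the limit~(\ref{geff}), the right-hand side
increases with $m$. It is below $0.001$, $0.011$ and $0.245$ for $m=46$, 50 and
53 GeV respectively.

Closer to the pole we specialize to real parameters, for which
$\Gamma_{\rm eff}\le\Gamma(h\to\chi\chi)=y_h^2m_h\beta_\chi^3/16\pi$. The same
function $\phi$ then reappears:
\begin{equation}
R_h\le\frac{2\pi\,y_h^2}{x_1m_h^2\sigma_*}\,\phi(\zeta_h)\le4.12\times10^4\,y_h^2 .
\end{equation}
With~(\ref{yh}) this gives $\xi R_h\le0.256$, however finely $m$ is tuned to
the resonance.

\section{Implications of a Light Stau}

Stau exchange produces two chirality-conserving final states, with amplitudes
proportional to $\lambda_R^2$ and $\lambda_L^2$. It also produces two
chirality-flipping ones, proportional to $\lambda_R\lambda_L$. These four do
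not interfere with one another. Define
\begin{equation}
d=M^2-m^2,\qquad a_\pm=\frac s2(1\pm\beta_\chi\cos\theta),\qquad
P=(d+a_+)(d+a_-).
\end{equation}
Because $a_++a_-=s$ and $a_+a_-\ge m^2s$, we have $P\ge P_0\equiv d^2+M^2s$.

The spin-summed squared amplitude for the chirality-conserving states is
$\lambda_R^4+\lambda_L^4$ times
\begin{equation}
\frac{a_+^2}{(d+a_+)^2}+\frac{a_-^2}{(d+a_-)^2}-\frac{2m^2s}{P}
=s^2\beta_\chi^2\left[\frac{d^2\cos^2\theta}{P^2}+\frac{\sin^2\theta}{2P}\right].
\label{pamp}
\end{equation}
For the chirality-flipping states it is $2\lambda_R^2\lambda_L^2$ times
\begin{equation}
\frac{s(s-2m^2)}{P}+\left(\frac{a_+^2}{d+a_+}-\frac{a_-^2}{d+a_-}\right)
\left(\frac1{d+a_+}-\frac1{d+a_-}\right).
\label{famp}
\end{equation}
The last product is never positive, since $a^2/(d+a)$ increases with $a$ while
$1/(d+a)$ decreases. We drop it, replace $P$ by $P_0$, and average over angles.

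The invariant rate $w\equiv E_1E_2\,\sigma v$ is the angle-averaged spin sum
divided by $128\pi$. In terms of $q(s)\equiv M^2s/P_0\le1$, we obtain
\begin{equation}
w\le\frac{1}{64\pi M^2}\left[\frac{\lambda_R^4+\lambda_L^4}{6}\,(s-4m^2)\,q(2-q)
+\lambda_R^2\lambda_L^2\,(s-2m^2)\,q\right].
\label{w}
\end{equation}
No expansion in the velocity has been made.

We now average $w/E_1E_2$ over the thermal distribution. With
$\kappa\equiv K_1(x)/K_2(x)$, the one-particle averages are
$\langle m/E_1\rangle=\kappa$, $\langle E_1\rangle=m(\kappa+3/x)$ and
$\langle p_1^2/E_1\rangle=3T$. Using
$s=2(m^2+E_1E_2-{\bf p}_1\cdot{\bf p}_2)$, we find
\begin{equation}
\Big\langle\frac{s-4m^2}{E_1E_2}\Big\rangle=2(1-\kappa^2)\le\frac6x,\qquad
\Big\langle\frac{s-2m^2}{E_1E_2}\Big\rangle=2 .
\end{equation}
The mean values of $s$ taken with these two positive weights are
\begin{equation}
\frac{12m^2(\kappa+2/x)}{x(1-\kappa^2)}\qquad\hbox{and}\qquad
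2m^2\Big[1+\Big(\kappa+\frac3x\Big)^2+\frac3{x^2}\Big].
\end{equation}
At $x=19$ they equal $4.57m^2$ and $4.37m^2$, and they fall to $4m^2$ as $x$
grows. Both $q$ and $q(2-q)$ are increasing and concave in $s$. By Jensen's
inequality we may therefore replace $q$ in~(\ref{w}) by
\begin{equation}
\bar q=\frac{4.6\,m^2M^2}{(M^2-m^2)^2+4.6\,m^2M^2}.
\end{equation}

Performing the integral~(\ref{defR}) and using~(\ref{lam}), we find that stau
exchange contributes at most $S_p+S_f$ to $\xi R$. For $\bar t\le50$,
\begin{equation}
S_p=\frac{(0.0653+0.22\,\delta^2)\;\bar q\,(2-\bar q)}{128\pi M^2x_1^2\,\sigma_*},
\qquad
S_f=\frac{0.2555\times1.16\times10^{-4}\,\bar t^{\,2}\,\delta\;\bar q}
{32\pi M^2x_1\,\sigma_*}.
\label{S}
\end{equation}
For $\bar t=60$, the coefficient 0.22 becomes 0.46. At fixed $\delta$ and $x_1$,
both terms increase with $m$ and decrease with $M$.

The chirality-conserving amplitudes also interfere with $Z$ exchange. The
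corresponding helicity states make up fractions $b_R=0.0144$ and $b_L=0.0194$
of the $Z$ width. Since $R$ is a positive linear functional of the squared
amplitude, the Cauchy--Schwarz inequality limits the interference term in
$\xi R$ to
\begin{equation}
X=2\sqrt{b\;\xi R_Z\;S_p}\,.
\label{X}
\end{equation}
The value $b=0.034\ge b_R+b_L$ is always permissible. For $m\ge30$ GeV,
(\ref{lam}) shows that the $\lambda_L^4$ term is at most a fraction
$1.3\times10^{-4}$ of $S_p$. We may then use
$b=0.015\ge(\sqrt{b_R}+\sqrt{1.3\times10^{-4}\,b_L})^2$.

\section{Combining Cosmology and Direct Searches}

Collecting the results of the last two sections, the
condition~(\ref{master}) requires
\begin{equation}
\Sigma\equiv\epsilon+\xi R_Z+\xi R_h+S_p+S_f+X\ \ge\ 1 .
\label{sum}
\end{equation}
Table~1 bounds each term over eight mass intervals. We evaluate $\epsilon$ at
the lower end of each interval, and $S_p$ and $S_f$ at the upper end, using the
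smallest allowed $M$. The table thus covers the whole parameter range and is
not a sample of it. Case (c) has the same $\bar t/M$ as case (a), with smaller
$\bar q$ and $S_p$, so it is covered by the entries for (a).

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3.6pt}
\begin{tabular}{c|cccc|cccc|cccc}
\hline
 & & & & & \multicolumn{4}{c|}{(a) $M=100$ GeV, $\bar t=50$}
 & \multicolumn{4}{c}{(b) $M=93$ GeV, $\bar t=25$}\\
$m$ (GeV) & $\epsilon$ & $\bar\phi$ & $\xi R_Z$ & $\xi R_h$
 & $S_p$ & $S_f$ & $X$ & $\Sigma$ & $S_p$ & $S_f$ & $X$ & $\Sigma$\\
\hline
2--12  & .128 & $2.0\times10^{-5}$ & .061 & .001 & .079 & .472 & .026 & 0.77 & .104 & .157 & .030 & 0.49\\
12--20 & .348 & $7.6\times10^{-4}$ & .038 & .001 & .135 & .147 & .027 & 0.70 & .176 & .049 & .031 & 0.65\\
20--30 & .209 & $7.6\times10^{-4}$ & .038 & .001 & .245 & .294 & .036 & 0.83 & .310 & .096 & .041 & 0.70\\
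30--40 & .140 & 0.045 & .101 & .001 & .335 & .096 & .046 & 0.72 & .412 & .031 & .050 & 0.74\\
40--46 & .105 & 0.124 & .277 & .001 & .374 & .115 & .079 & 0.96 & .452 & .036 & .087 & 0.96\\
46--50 & .091 & 0.086 & .192 & .011 & .393 & .126 & .068 & 0.89 & .471 & .040 & .074 & 0.88\\
50--53 & .084 & $5.0\times10^{-3}$ & .012 & .245 & .405 & .134 & .018 & 0.90 & .482 & .042 & .019 & 0.89\\
\hline
53--65 & .079 & $1.9\times10^{-3}$ & .005 & .256 & .431 & .160 & .012 & 0.95 & .504 & .049 & .013 & 0.91\\
\hline
\end{tabular}
\caption{Upper bounds on the terms in~(\ref{sum}). The first seven rows hold
for arbitrary phases, and the last for real parameters. A viable neutralino
needs $\Sigma\ge1$.}
\end{table}

In every row $\Sigma<1$. The first seven rows exclude $m\le53$ GeV for
arbitrary phases, and the last extends the exclusion to 65 GeV for real
parameters. {\em This establishes the limits}~(\ref{result}).

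The calculation can be checked against existing numerical work. If the stau is
decoupled and $40\le m/{\rm GeV}\le46$, then (\ref{RZ}) and $\xi\le1$ require
$\Delta\gtrsim7.6\times10^{-3}$, before any LZ limit is imposed. For a bino
with $|G|\simeq44$ GeV, (\ref{delta}) turns this into $|\mu|\lesssim500$ GeV.
The scans of~\cite{barman24} and~\cite{bao} find that the $Z$ funnel ends at
about 450 and 500 GeV. We note also that the table excludes the subdominant
$Z$-funnel region of~\cite{wang}, whose likelihood includes SI but not SD
scattering.

The processes omitted in Section~2 are small. The figures in this paragraph are
estimates, not bounds. Coannihilation with a partner heavier than 93 GeV has a
Boltzmann factor below $10^{-4}$ at $x_1$, and adds a few times $10^{-3}$ to
$\Sigma$ for a typical cross section of $10^{-7}\gev^{-2}$. The $W^+W^-$
threshold lies at least 30 GeV above $2m$ and is suppressed similarly. The
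off-shell Higgs tail matters most for complex parameters near 53 GeV, where it
adds about 0.02. Exchange of $H$ and $A$ adds less than 0.01 once the LHC
limits on $H/A\to\tau\tau$~\cite{htautau} are respected. Fermion masses add a
few times 0.01 in the first row, and much less elsewhere.

At the extreme corners of~(\ref{cases}) the margin in the two funnel rows is
only a few per cent. Although each term has been maximized separately, loop
corrections~\cite{bao} and uncertainties in the halo density or the xenon spin
structure could shift the smallest stau mass covered. The margin grows quickly
with $M$. For $M\ge150$ GeV and $\tan\beta\le50$, the same formulae give
$\Sigma<0.9$ in every row even if all the limits~(\ref{lz}) are doubled.

The gap between the two limits in~(\ref{result}) has a physical origin.
From~(\ref{n34}),
\begin{equation}
y_h=-\frac2v\,\frac{\mu^*G^2\sin2\beta+m|G|^2}{|\mu|^2-m^2},
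\end{equation}
and a suitable phase makes this purely imaginary. For $|\mu|=2$ TeV and
$\tan\beta=3$, we then have $|y_h|\simeq5\times10^{-3}$ and
$\Delta\simeq4\times10^{-4}$. With large $m_A$ such a point evades the
constraints of Section~2, while annihilating efficiently at $m\simeq60$ GeV.
This is the CP-violating Higgs funnel studied in~\cite{carena}. Our inputs
therefore cannot raise the limit for complex parameters by more than about
10 GeV.

\section{Conclusions and Prospects}

We have shown that the LZ data, invisible decay widths and the relic density
together require $m_\chi>65$ GeV for real MSSM parameters, and $m_\chi>53$ GeV
with arbitrary phases, within the framework~(\ref{frame}),~(\ref{cases}). These
limits exceed the 40 GeV that once required complete
universality~\cite{efos}, and more than double the 24 GeV found with a light
right-handed stau~\cite{calibbi}. They extend the closure of the funnels
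in~\cite{bao} to light staus and to all $h$--$H$ cancellations, and that of the
$Z$ funnel to complex parameters. The improvement comes from the fact that the
single coupling $\Delta$ controls the $Z$ funnel, the $s$-wave stau amplitude
and the Higgs blind spot.

Several possibilities lie outside our argument. We have not covered a stau
below 93 GeV, or below 100 GeV with $\tan\beta>25$. Nor have we covered several
light sfermions, large left--right stau mixing~\cite{pierce}, or dilution by
late entropy production~\cite{dilution}. Stronger SD limits will reduce both
$R_Z$ and $S_f$, and can be inserted directly in~(\ref{sum}). Large stau mixing
gives $s$-wave annihilation today, and is a target for gamma-ray observations.
The remaining CP-violating window between 53 GeV and $m_h/2$ is a target for
measurements of invisible Higgs decays and electric dipole moments.

\end{document}
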